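\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\se}{\mathbf{s.e.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On Large Deviations and the Time Constant of the Chemical Distance in Supercritical Finitary Random Interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

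\begin{abstract}
We study the chemical distance of finitary random interlacements $\FI^{u,T}$ in $\Z^d$, $d\ge3$, in the whole supercritical phase. We prove that linear deviations from the time constant have exponentially small probability, and that the exponential order is optimal. We also prove a stretched exponential concentration bound which is uniform in $T$ up to and including $T=\infty$, the case of random interlacements, where we show that no exponential bound holds. The time constant is shown to be locally Lipschitz in $u$ and locally H\"older in $1/(T+1)$. In particular it converges to the time constant of random interlacements, and the latter is continuous in the intensity. This answers questions of Cai, Han, Ye and Zhang and of Hern\'andez-Torres, Li, Procaccia and Shiraishi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random interlacements, constructed by Sznitman \cite{Sz}, is a Poisson process of doubly infinite random walk trajectories in $\Z^d$, $d\ge3$. Finitary random interlacements (FRI) is a variant due to Bowen \cite{Bo}. In the process $\FI^{u,T}$, each walk is killed after a geometric number of steps with mean $T$, and $u$ is an intensity. As $T\to\infty$ it converges locally to random interlacements at level $2du$. Procaccia, Ye and Zhang \cite{PYZ} showed that $\FI^{u,T}$ percolates when $T$ is large, and Cai and Zhang \cite{CZ} showed that every $T$ has a critical intensity $u_*(T)\in(0,\infty)$.

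Our subject is the chemical distance, that is, the graph distance along the traversed edges. In supercritical Bernoulli percolation, Antal and Pisztora \cite{AP} bounded it by a multiple of the Euclidean distance outside an event of exponentially small probability. Garet and Marchand \cite{GM} obtained exponential bounds for all linear deviations from the time constant. That constant is continuous \cite{GMPT} and locally Lipschitz \cite{CD} in the percolation parameter; see \cite{CNN,DG} for related models. For random interlacements, \v{C}ern\'y and Popov \cite{CP} proved a stretched exponential analogue of \cite{AP} and a shape theorem; see \cite{DRS} for a general class of correlated models. The low-intensity regime in $d\ge5$ was studied in \cite{HPR}, and Hern\'andez-Torres, Li, Procaccia and Shiraishi \cite{HLPS} recently proved that the limit shape becomes a Euclidean ball there. They ask whether the time constant is continuous in the intensity \cite[Open problem 2]{HLPS}.

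For FRI, Cai, Han, Ye and Zhang \cite[Theorem 1]{CHYZ} proved that, when $T$ is large enough, the chemical distance between two points $0,y$ of the infinite cluster exceeds $C_1|y|$ with probability at most $ce^{-c'|y|^\delta}$. Here $C_1$ is a large constant, and $c,c',\delta>0$ may depend on $T$. Cai, Procaccia and Zhang \cite{CPZ} then proved local uniqueness, with a stretched exponential bound, for all $u>u_*(T)$. As they point out, this carries subexponential chemical distance estimates and the shape theorem to the whole supercritical phase. Both papers leave open whether the time constant is continuous, and whether it converges to that of random interlacements as $T\to\infty$.

In this paper, we prove the estimate of \cite{CHYZ} with the optimal exponent $\delta=1$, at the optimal threshold given by the time constant, for both tails and for all $u>u_*(T)$. We also prove a stretched exponential version with constants independent of $T$, and we answer the three questions on the time constant mentioned above.

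The main difficulty is uniformity in $T$. For fixed $T$ long trajectories are exponentially rare, and a block argument in the spirit of \cite{AP,GM} can be carried out. As $T\to\infty$, a single trajectory crosses any given box, and a geodesic might follow it for a large part of its length. We exclude this by switching. If two trajectories meet at a vertex and exchange their futures, then neither the weight of the configuration nor the set of traversed edges changes. A trajectory meets many others shortly after each visit to a geodesic. Hence, for every configuration in which two distant visits belong to one trajectory, there are many equally likely configurations, with the same geodesic, in which they do not.

This estimate allows us to apply Talagrand's inequality to a truncated distance in which closed edges have a large finite cost, as in \cite{GMPT}. A convex hull approximation, inspired by Alexander \cite{Al}, then compares the time constant with a finite-volume quantity, uniformly in the parameters. The truncation is removed by local uniqueness.

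\begin{remark}
Invariance under rewiring is known for loop soups from the work of Le Jan \cite{LJ} and Werner \cite{We}. We use it here as a substitute for a decoupling inequality, and it requires no monotonicity of the events involved. The only substantial result on FRI that we use without proof is the theorem of \cite{CPZ} recalled in Section \ref{sec:boxes}. It is not needed when $T$ is large.
\end{remark}

Section \ref{sec:main} contains the definitions and the main results, and Section \ref{sec:not} the standard tools. Local uniqueness is treated in Section \ref{sec:lu}, and switching and concentration in Section \ref{sec:conc}. Sections \ref{sec:unif} and \ref{sec:exp} give the uniform and the exponential estimates. Section \ref{sec:reg} concerns the regularity of the time constant. The lower bounds are proved in the appendix.

\section{Main results}\label{sec:main}

Let $d\ge3$. For $u>0$ and $T\in(0,\infty]$, put $\lambda=2du$ and $p=1/(T+1)$. Let $P_x^{(T)}$ be the law of a simple random walk from $x$ which is killed with probability $p$ before each step.

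\begin{definition}
For $T<\infty$, the process $\FI^{u,T}$ consists of a Poisson$(\lambda p)$ number of independent walks with law $P^{(T)}_x$ from each $x\in\Z^d$. Equivalently, it is the Poisson process on finite nearest-neighbor paths with intensity
\begin{equation}\label{nu}
\nu(\eta)=\lambda p^2\Big(\frac{1-p}{2d}\Big)^{|\eta|},
\end{equation}
where $|\eta|$ is the number of steps of $\eta$. We let $\FI^{u,\infty}$ be random interlacements at level $2du$.
\end{definition}

The law is denoted by $\PP^{u,T}$, or simply $\PP$. An edge is \emph{open} if some trajectory traverses it. We write $x\lra y$ if an open path joins $x$ to $y$, and $\rho(x,y)$ for the least length of such a path. The $\ell^\infty$ norm is $|\cdot|$, and $B_x(R)=\{z\in\Z^d:|z-x|\le R\}$, $B(R)=B_0(R)$. Let $u_*(T)=\sup\{u:\PP^{u,T}[0\lra\infty]=0\}$ for $T<\infty$, and $u_*(\infty)=0$. The supercritical phase is
\[
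\cS=\{(u,T)\in(0,\infty)\times(0,\infty]:u>u_*(T)\},
\]
with the topology given by the coordinates $(u,p)$. This set is open, and for parameters in $\cS$ there is almost surely a unique infinite cluster $\Gamma$ (see Proposition \ref{prop:lu}). Our first result is the optimal form of \cite[Theorem 1]{CHYZ}.

\begin{theorem}\label{thm:exp}
There are norms $\mu_{u,T}$ on $\R^d$, $(u,T)\in\cS$, with the following property. For every $(u,T)\in\cS$ with $T<\infty$ and every $\eps>0$, there exist $c,C>0$ such that for all $y\in\Z^d$,
\begin{equation}\label{expup}
\PP^{u,T}\big[0\lra y,\ |\rho(0,y)-\mu_{u,T}(y)|>\eps|y|\big]\le Ce^{-c|y|}.
\end{equation}
The constants are uniform on compact subsets of $\cS\cap\{T<\infty\}$. Conversely, for every $K\ge1$ there is $C'=C'(d,u,T,K)$ such that for all large $|y|$,
\begin{equation}\label{explow}
\PP^{u,T}\big[0,y\in\Gamma,\ \rho(0,y)>K|y|\big]\ge e^{-C'|y|}.
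\end{equation}
\end{theorem}

The next theorem concerns the same norms, and includes random interlacements.

\begin{theorem}\label{thm:unif}
There is $\delta=\delta(d)\in(0,\frac12)$ such that for every compact $\cK\subset\cS$ there is $C$ satisfying, for all $(u,T)\in\cK$ and $y\in\Z^d$,
\begin{equation}\label{unifup}
\PP^{u,T}\big[0\lra y,\ |\rho(0,y)-\mu_{u,T}(y)|>|y|^{1-\delta}\big]\le Ce^{-|y|^\delta}.
\end{equation}
On the other hand, for all $u>0$ and $K\ge1$ there is $C'$ such that for all large $|y|$,
\begin{equation}\label{rilow}
\PP^{u,\infty}\big[0,y\in\Gamma,\ \rho(0,y)>K|y|\big]\ge\exp\big(-C'|y|^{1-2/(d^2-2d+2)}\big).
\end{equation}
\end{theorem}

Let $[x]$ be a vertex of $\Gamma$ closest to $x$. Theorem \ref{thm:unif} gives a shape theorem with a polynomial error, and it identifies $\mu_{u,T}$ as the time constant.

\begin{corollary}\label{cor:shape}
Let $(u,T)\in\cS$. Almost surely, $\rho([0],[x])=\mu_{u,T}(x)+O(|x|^{1-\delta})$ as $|x|\to\infty$.
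\end{corollary}

We next describe how the time constant depends on the parameters.

\begin{theorem}\label{thm:reg}
There is $\delta'=\delta'(d)>0$ such that for every compact $\cK\subset\cS$ there is $C$ satisfying, for all $(u,T),(u',T')\in\cK$ and $x\in\R^d$,
\[
|\mu_{u,T}(x)-\mu_{u',T'}(x)|\le C\Big(|u-u'|+\Big|\frac1{T+1}-\frac1{T'+1}\Big|^{\delta'}\Big)|x|.
\]
\end{theorem}

In particular, $\mu_{u,T}=\mu_{u,\infty}+O(T^{-\delta'})$ on the unit sphere as $T\to\infty$, for every $u>0$. Theorem \ref{thm:reg} thus settles problems (1) and (2) of \cite[Section 2.1]{CHYZ}, where the limits in $x$ are understood along a fixed direction. With $T=T'=\infty$ it answers \cite[Open problem 2]{HLPS} in every dimension $d\ge3$. It also shows that \eqref{expup} contains the feature of \cite[Theorem 1]{CHYZ} that $C_1$ can be chosen independently of large $T$.

Finally, we obtain an exponential form of local uniqueness, which improves on the stretched exponential bounds of \cite[Theorem 2]{CHYZ} and \cite{CPZ}.

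\begin{theorem}\label{thm:lu}
Let $(u,T)\in\cS$ with $T<\infty$. There exist $c,C>0$ such that for every $R\ge1$, with probability at least $1-Ce^{-cR}$, any two open paths in $B(R)$ of diameter at least $R/10$ are joined by an open path in $B(2R)$.
\end{theorem}

\begin{remark}
The event $\{0\lra y,\ \rho(0,y)>K|y|\}$ is an increasing union of local events. By \eqref{rilow} and Lemma \ref{lem:tv}, the constants in \eqref{expup} therefore cannot be uniform as $T\to\infty$. The introduction of \cite{CP} states that, for $d\ge5$, an argument sketched in its appendix gives its Theorem 1.3 with exponent $1$. This is incompatible with \eqref{rilow}, whose proof applies equally to the induced graph used in \cite{CP}. The theorems of \cite{CP} are not affected.
\end{remark}

\subsection{Open problems}
The following points are not settled here.
\begin{enumerate}
\item At $T=\infty$, the exponents in \eqref{unifup} and \eqref{rilow} do not match. We do not know the true exponent, the order of the best constant $c$ in \eqref{expup} as $T\to\infty$, or the best $\delta'$ in Theorem \ref{thm:reg}.
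\item For $d\ge5$, \cite[Theorem 1.1]{HLPS} states that $\mu_{u,\infty}(x)/\mu_{u,\infty}(e_1)$ tends to the Euclidean norm $|x|_2$ as $u\downarrow0$. With Theorem \ref{thm:reg} this gives
$\lim_{u\downarrow0}\lim_{T\to\infty}\mu_{u,T}(x)/\mu_{u,T}(e_1)=|x|_2$,
which is the isotropy part of problem (3) of \cite{CHYZ}. The asymptotics of $\mu_{u,\infty}(e_1)$, and the dimensions $d=3,4$, remain open.
\item We make no assertion at $u=u_*(T)$.
\end{enumerate}

\section{Notations and preliminary facts}\label{sec:not}

\textbf{Basic notations}: Diameters refer to $|\cdot|$, and $\partial A$ is the inner vertex boundary of $A$. An edge lies in $A$ if both of its endpoints do. We write $\omega$ for the collection of trajectories of $\FI^{u,T}$. Repeated copies of a path count as distinct trajectories. The number of times $j$ with $\eta(j)\in A$ is $\ell_\eta(A)$. The \emph{crossing number} of an edge is the total number of its traversals by $\omega$. Geodesics and other optimal paths are selected by fixed deterministic rules.

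\textbf{Constants}: Throughout, $u$ lies in a fixed interval $[\alpha,\beta]\subset(0,\infty)$. Unless stated otherwise, $c$ and $C$ depend only on $d,\alpha,\beta$, and on the compact set $\cK$ when one is given. As in \cite{CP,CHYZ}, $\se(n)$ stands for a stretched exponentially small quantity. For us this means that it is at most $Ce^{-n^{a}}$, where $a>0$ depends only on $d$.

\textbf{Random walk estimates}: Let $X$ be simple random walk, with law $P_x$ and Green's function $g$. For finite $A$, let $e_A(x)$ be the probability of never returning to $A$ from $x\in A$, let $\capa(A)=\sum_{x\in A}e_A(x)$, and let $g_A=\max_v\sum_{w\in A}g(v,w)$. We use the following standard facts \cite{LL}, in which $\sigma$ is any nonzero measure on $A$:
\begin{equation}\label{cap}
g_A\le C|A|^{2/3},\qquad \capa(A)\ge\frac{\sigma(A)^2}{\sum_{v,w}\sigma(v)\sigma(w)g(v,w)},\qquad \capa(A)\ge c|A|^{1/3}.
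\end{equation}
Also $\capa(B(R))\le CR^{d-2}$ and $E_x[g(X_k,v)]\le C(1+k)^{1-d/2}$. If $\{v\}\cup A\subset B(Km)$ and $m$ is large, then the last exit decomposition and the local limit theorem give
\begin{equation}\label{hit}
P_v[X\text{ hits }A\text{ by time }m^2]\ge\sum_{w\in A}\sum_{k\le m^2}P_v[X_k=w]\,e_A(w)\ge c(K)\,m^{2-d}\capa(A).
\end{equation}

\textbf{Trajectories hitting a set}: The trajectories that hit a finite set $A$, observed from their first visit to $A$, form a Poisson process with intensity
\begin{equation}\label{entr}
\lambda\sum_{x\in A}e^{(T)}_A(x)P_x^{(T)},\qquad e_A(x)\le e_A^{(T)}(x):=P^{(T)}_x[\text{no return to }A]\le1.
\end{equation}
For $T<\infty$ this follows from \eqref{nu} by reversing the part before the first visit. For $T=\infty$ it is the usual description of random interlacements. For $T<\infty$, \eqref{nu} and the Markov property also give
\begin{equation}\label{occ}
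\sum_\eta\nu(\eta)\ell_\eta(A)=\lambda|A|,\qquad \sum_\eta\nu(\eta)\ell_\eta(A)^2\le2\lambda|A|g_A,\qquad \nu\big(\ell_\eta(A)>tg_A\big)\le C|A|e^{-ct}.
\end{equation}
By the exponential formula for Poisson sums and $e^{-s}\le1-s+s^2/2$ for $s\ge0$, it follows that
\begin{equation}\label{tails}
\PP\Big[\sum_{\eta\in\omega}\ell_\eta(\{v\})>t\Big]\le Ce^{-ct},\qquad \PP\Big[\sum_{\eta\in\omega}\ell_\eta(A)<\frac{\lambda|A|}2\Big]\le e^{-c|A|^{1/3}}.
\end{equation}

\textbf{Poisson calculus}: For $T<\infty$ we use the Mecke formula \cite{LP},
\[
\EE\sum_{\eta\ne\eta'\in\omega}f(\eta,\eta',\omega)=\sum_{\eta,\eta'}\nu(\eta)\nu(\eta')\,\EE f(\eta,\eta',\omega+\delta_\eta+\delta_{\eta'}),\qquad f\ge0,
\]
and its versions for other numbers of trajectories. Combined with the Poincar\'e inequality \cite{LP}, it gives for bounded $F$
\begin{equation}\label{poinc}
\Var F\le\EE\sum_{\eta\in\omega}\big(F(\omega)-F(\omega-\delta_\eta)\big)_+^2+\sum_\eta\nu(\eta)\,\EE\big(F(\omega)-F(\omega+\delta_\eta)\big)_+^2.
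\end{equation}

\textbf{Sites and cells}: Given an integer scale $r\ge1$, the \emph{cell} of a \emph{site} $z\in\Z^d$ is $rz+\{0,\dots,r-1\}^d$. Two sites are adjacent if $|z-z'|=1$, and connectivity of sets of sites always refers to this relation. Let $\Lambda$ be $\Z^d$ or a box, let $V\subset\Lambda$ be finite and connected, and let $D$ be a component of $\Lambda\setminus V$. Then
\begin{equation}\label{timar}
\partial_DV:=\{z\in D:z\text{ is adjacent to }V\}\quad\text{is connected}.
\end{equation}
This follows from Tim\'ar's boundary lemma \cite{Ti}, because the cycle space of $\Lambda$ is generated by triangles.

\begin{lemma}\label{lem:tv}
Let $u,u'\le\beta$, $T,T'\in(0,\infty]$, $p'=1/(T'+1)$ and $\Delta=|u-u'|+|p-p'|$. The laws of the set of open edges in $B(n)$ under $\PP^{u,T}$ and $\PP^{u',T'}$ are at total variation distance at most $Cn^{2d}\Delta^{1/3}$.
\end{lemma}

\begin{proof}
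Let $A=B(n)$ and $0<\Delta\le1$. Couple $P_x^{(T)}$ and $P_x^{(T')}$ by using the same walk. With probability at least $1-s\Delta$, the first $s$ killing decisions agree. The unkilled walk visits $A$ after time $s$ with probability at most $C|A|s^{-1/2}$. Take $s=\lceil\Delta^{-2/3}\rceil$. Outside an event of probability $C|A|\Delta^{1/3}$, the two walks traverse the same edges in $A$, and either both or neither return to $A$. By \eqref{entr}, the intensities of the two Poisson processes of traces in $A$ differ in total variation by at most $C|A|^2\Delta^{1/3}$. The same bound then holds for their laws.
\end{proof}

\section{Local uniqueness in the supercritical phase}\label{sec:lu}

\subsection{Good boxes}\label{sec:boxes}

\begin{definition}
For $x\in\Z^d$ and real $R\ge1$, let $G_x(R)$ be the event that
\begin{enumerate}
\item[(G1)] $B_x(R)$ contains an open path of diameter at least $R/5$;
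\item[(G2)] any two open paths in $B_x(2R)$ of diameter at least $R/5$ are joined by an open path in $B_x(4R)$.
\end{enumerate}
At scale $r$, a site $z$ is \emph{good} if $G_{rz}(r)$ occurs, and \emph{bad} otherwise.
\end{definition}

Let $T<\infty$ and $u>u_*(T)$. By \cite[Theorem 2 and Corollary 1]{CPZ}, the following holds with probability tending to $1$ as $R\to\infty$: the open edges in $B(R)$ have a component of diameter at least $R/5$, and all their components of diameter at least $R/10$ are connected in $B(2R)$. Therefore
\begin{equation}\label{cpz}
\lim_{R\to\infty}\PP^{u,T}[G_0(R)]=1.
\end{equation}

For a good site $z$, fix a path $\kappa_z$ as in (G1). Condition (G2) has two immediate consequences.
\begin{enumerate}
\item[(F1)] If $z,z'$ are adjacent and good, then $\kappa_z$ and $\kappa_{z'}$ are joined in $B_{rz}(4r)$.
\item[(F2)] If $z$ is good, then every vertex of its cell whose cluster has diameter at least $r$ is joined to $\kappa_z$ in $B_{rz}(4r)$.
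\end{enumerate}

\begin{lemma}\label{lem:peierls}
For $K\ge1$ and $\eps>0$ there is $\theta=\theta(d,\beta,K,\eps)>0$ with the following property. Let $T<\infty$, let $E$ be an event determined by the edges in $B(Kr)$, and let $E_z$ be its translate by $rz$. If $\PP[E^c]\le\theta$ and $r^de^{-pr/4}\le\theta$, then for every finite set $S$ of sites,
\[
\PP[E_z\text{ fails for all }z\in S]\le\eps^{|S|}.
\]
\end{lemma}

\begin{proof}
Constants may depend on $K$, and we assume $S\ne\emptyset$. Call $\eta$ long if $|\eta|>r$. Call $z$ touched if a long trajectory meets $B_{rz}(Kr)$. A long $\eta$ meets $n_\eta\le C_0|\eta|/r$ of the boxes $B_{rz}(Kr)$, $z\in S$. The $\nu$-mass of the paths with $k$ steps through a given vertex is at most $\lambda(k+1)p^2e^{-pk}$. With $a=pr/(2C_0)$, we get
\[
\log\EE\exp\Big(a\sum_{\eta\in\omega\text{ long}}n_\eta\Big)=\sum_{\eta\text{ long}}\nu(\eta)(e^{an_\eta}-1)\le C|S|r^d\sum_{k>r}(k+1)p^2e^{-pk/2}\le C\theta|S|.
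\]
The hypothesis gives $pr\ge4\log(1/\theta)$. So for small $\theta$, at least half of $S$ is touched with probability at most $(\eps/2)^{|S|}$. The same sum shows that a given site is touched with probability at most $C\theta$.

Let $E_z'$ be the event that $E_z$ holds once the long trajectories are deleted. It fails with probability at most $C\theta$, and it depends only on trajectories starting in $B_{rz}((K+1)r)$. Hence $E'_z$ fails on at least half of $S$ with probability at most $2^{|S|}(C\theta)^{c|S|}\le(\eps/2)^{|S|}$. Since $E_z$ and $E_z'$ agree at untouched sites, the lemma follows.
\end{proof}

Fix $\eps_0=e^{-2}4^{-3^d}$. We call the scale $r$ \emph{admissible} if every finite set $S$ of sites is entirely bad with probability at most $\eps_0^{|S|}$.

\begin{lemma}\label{lem:up}
If $r$ is admissible, then $\PP[G_0(R)^c]\le Ce^{-cR/r}$ for all $R\ge1$, where $c,C$ depend only on $d$.
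\end{lemma}

\begin{proof}
We may assume that $R/r$ is large. Let $\Lambda=B(3R/r)$ and $h=R/(20r)$. Counting paths of bad sites shows that, with probability at least $1-|\Lambda|e^{-h}$, every component $V$ of the bad sites in $\Lambda$ has diameter less than $h$. We work on this event.

The complement in $\Lambda$ of the smallest box containing $V$ is connected, so it lies in one component $D_V$ of $\Lambda\setminus V$. The set $\bar V=\Lambda\setminus D_V$ is connected and has diameter less than $h$. Let $V'$ be another bad component. If $V'\subset\bar V$, then $V\cup D_V\subset D_{V'}$, so $\bar V'\subset\bar V$. If $V'\subset D_V$ and $V\subset D_{V'}$, then $\bar V\subset D_{V'}$. In this case $\bar V$ and $\bar V'$ are also non-adjacent, since $V$ and $V'$ are. Thus the maximal sets $\bar V$ are disjoint and non-adjacent.

Let $A=\Lambda\setminus\bigcup_V\bar V$. This set consists of good sites, and it meets every connected subset of $\Lambda$ of diameter at least $h$. It is connected, because a path can bypass each maximal $\bar V$ through $\partial_{D_V}V\subset A$, by \eqref{timar}. By (F1), the paths $\kappa_z$, $z\in A$, are all joined in $B(4R)$. An open path in $B(2R)$ of diameter at least $R/5$ visits a cell of $A$, so (F2) gives (G2). Finally, $A$ contains a site in $B(h+1)$ and a site in $\partial\Lambda$. So an open path runs from $B(R/2)$ to the outside of $B(2R)$, which gives (G1).
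\end{proof}

\subsection{Estimates for large $T$}

The next proof uses the method of R\'ath and Sapozhnikov \cite{RS}, in which capacity is increased by successive layers of trajectories; see also \cite{CP,CHYZ}.

\begin{lemma}\label{lem:connect}
Let $m^2\le T<\infty$, and let $A,A'\subset B(4m)$ each have at least $m$ vertices. With probability at least $1-\se(m)$, an open path in $B(Cm^2)$ joins a vertex of $A$ to a vertex of $A'$.
\end{lemma}

\begin{proof}
Let $m$ be large. Split $\omega$ into $\lfloor m^{1/6}\rfloor$ independent groups, and each group into $2d+1$ independent layers, all with the same intensity $\lambda_0\ge cm^{-1/6}$. It suffices to show that one group provides the connection with probability at least $c$.

Put $F_0=A$, so that $\capa(F_0)\ge cm^{1/3}$. Suppose that $F_j$ has been built from the first $j$ layers and has capacity at least $cm^{1/3}$. Consider the trajectories of layer $j+1$ which hit $F_j$, survive for $2m^2$ further steps, and stay within distance $m$ of their hitting point during these steps. Let $X^1,\dots,X^N$ be these pieces of $2m^2$ steps, and let $F_{j+1}$ be the union of their ranges. By \eqref{entr}, $N$ is Poisson with mean at least $c\lambda_0\capa(F_j)$. So $N\ge cm^{-1/6}\capa(F_j)$ with probability at least $1/2$.

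Given $N$ and the hitting points, the pieces are independent, and each has bounded density with respect to simple random walk. The measure $\sigma=\sum_{i\le N}\sum_{k=m^2}^{2m^2}\delta_{X^i_k}$ has mass at least $Nm^2$. Its expected energy $\sum\sigma(v)\sigma(w)g(v,w)$ is at most $C(Nm^3+N^2m^{6-d})$, where the two terms come from equal and from distinct pieces. By Markov's inequality and \eqref{cap}, with probability at least $1/4$,
\[
\capa(F_{j+1})\ge c\min\{Nm,m^{d-2}\}\ge c\min\{m^{5/6}\capa(F_j),m^{d-2}\}.
\]
Hence $\capa(F_{2d})\ge cm^{d-2}$ with probability at least $4^{-2d}$. The set $F_{2d}$ lies in $B(Cm)$, and each of its vertices is joined to $A$ there. By \eqref{entr} and \eqref{hit}, the number of trajectories of the last layer which hit $A'$, and then hit $F_{2d}$ within $m^2$ steps, is Poisson with mean at least $c\lambda_0\capa(A')\ge1$.
\end{proof}

\begin{lemma}\label{lem:seed}
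If $T<\infty$ and $1\le R\le T^4$, then $\PP[G_0(R)^c]\le\se(R)$.
\end{lemma}

\begin{proof}
We may assume that $R$, and hence $T$, is large. Let $m=\lfloor R^{1/(4d+16)}\rfloor$, so that $m^{d+4}\le T$. Call a trajectory big if its diameter is at least $2m$, and small otherwise. Call a vertex big if it lies on a big trajectory. Each of the following statements holds with probability at least $1-\se(R)$.

(a) \emph{Every box $B_z(m)$, $z\in B(2R)$, contains a big vertex.} Indeed, by \eqref{entr}, the number of big trajectories hitting such a box is Poisson with mean at least $cm$.

(b) \emph{Any two big vertices $v,w\in B(3R)$ with $|v-w|\le3m$ are joined in $B_v(Cm^2)$.} Fix big trajectories $\eta\ni v$ and $\eta'\ni w$, possibly equal. Let $A$ be the set of vertices joined to $v$ in $B_v(m)$ by edges of $\eta$, and define $A'$ likewise from $w$ and $\eta'$. Both sets have at least $m$ vertices. By the Mecke formula and Lemma \ref{lem:connect}, the claim fails for given $v,w$ with probability at most $(\lambda+\lambda^2)\,\se(m)$.

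(c) \emph{Every open path in $B(2R)$ of diameter at least $R/5$ contains a big vertex.} The $\nu$-mass of the small paths through a given vertex is at most $Cp^2\sum_k(k+1)e^{-ck/m^2}\le Cm^4T^{-2}$. A small path has at most $(2m)^d$ vertices. So the small paths that meet it have mass at most $Cm^{d+4}T^{-2}\le1/2$. If (c) fails, there is a chain of $k=\lceil R/(10m)\rceil$ distinct small trajectories such that the first meets $B(2R)$ and consecutive ones intersect. The expected number of such chains is at most $CR^d2^{-k}$.

By (a) and (b), all big vertices in $B(2R)$ are joined in $B(4R)$. With (c) this gives (G2). Applying (a) and (b) along a segment of length $R/2$ from the origin gives (G1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:lu}}

\begin{proposition}\label{prop:lu}
The set $\cS$ is open. For every compact $\cK\subset\cS$, uniformly over $(u,T)\in\cK$,
\begin{equation}\label{luunif}
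\PP[G_0(R)^c]\le\se(R),\qquad\PP[\Gamma\cap B(R)=\emptyset]\le\se(R),
\end{equation}
and the infinite cluster $\Gamma$ is almost surely unique. If $T<\infty$ on $\cK$, then there is a scale which is admissible for all $(u,T)\in\cK$, and $\PP[G_0(R)^c]\le Ce^{-cR}$.
\end{proposition}

\begin{proof}
Let $(u_0,T_0)\in\cS$ with $T_0<\infty$. By \eqref{cpz} and Lemma \ref{lem:tv}, there are a scale $r$ and a neighborhood of $(u_0,T_0)$ on which the hypotheses of Lemma \ref{lem:peierls} hold for $E=G_0(r)$, $K=4$ and $\eps=\eps_0$. Lemma \ref{lem:up} gives $\PP[G_0(R)^c]\le Ce^{-cR}$ on this neighborhood.

Now let $u\in[\alpha,\beta]$ and let $T$ be large and finite. By Lemmas \ref{lem:seed} and \ref{lem:peierls}, the scale $\lceil T^2\rceil$ is admissible. For $R>T^4$, Lemma \ref{lem:up} gives $\PP[G_0(R)^c]\le Ce^{-c\sqrt R}$. Together with Lemma \ref{lem:seed}, this proves the first bound in \eqref{luunif}, uniformly in large $T$. It extends to $T=\infty$ by Lemma \ref{lem:tv}. Thus this bound holds on a neighborhood of every point of $\cS$.

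If $G_0(2^j)$ occurs for all $j\ge j_0$, then the paths given by (G1) at successive scales are joined. They belong to an infinite cluster which meets $B(2^{j_0})$, and this cluster is unique by (G2). So the second bound follows from the first. All parameters in the above neighborhoods percolate, so $\cS$ is open. Compactness gives the uniform statements, since Lemma \ref{lem:peierls} applies at any large enough scale when $T$ is bounded.
\end{proof}

Theorem \ref{thm:lu} follows, because its event contains $G_0(R/2)$ for $R\ge2$.

\section{Concentration of the truncated distance}\label{sec:conc}

Nothing in this section requires supercriticality. All constants are uniform in $T$.

\subsection{Switching trajectories}

\begin{proposition}\label{prop:switch}
Let $T<\infty$. Let $U$ be a random subset of $B(N)$ with at most $N$ vertices, which is a function of the crossing numbers. Then
\[
\PP\Big[\sum_{\eta\in\omega}\ell_\eta(U)^2>N^{1.91}\Big]\le\se(N),\qquad\EE\sum_{\eta\in\omega}\ell_\eta(U)^2\le CN^{1.91}.
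\]
\end{proposition}

\begin{proof}
Assume that $N$ is large, and set
\[
s=\lfloor N^{3/4}\rfloor,\qquad t=N^{1/100},\qquad q=\lceil N^{1/200}\rceil,\qquad L=N^{9/10}.
\]

\emph{Step 1: a typical event.} Let $\mathcal A$ be the event that every vertex of $B(2N)$ receives at most $t$ visits in total. For a trajectory $\eta$ and a time $i$, let $A(\eta,i)=\{\eta(a):i\le a\le\min(i+s,|\eta|)\}$. Let $\mathcal B$ be the event that, whenever $\eta\in\omega$ and $\eta(i)\in B(N)$, the set $A=A(\eta,i)$ satisfies:
\begin{enumerate}
\item[(B1)] if $|A|\ge s/t$, then $\sum_{\eta'\in\omega,\,\eta'\ne\eta}\ell_{\eta'}(A)\ge\lambda|A|/2$;
\item[(B2)] $\ell_{\eta'}(A)\le ts^{2/3}$ for every other trajectory $\eta'\in\omega$.
\end{enumerate}
The expected number of such pairs $(\eta,i)$ is $\lambda|B(N)|$. We have $g_A\le Cs^{2/3}$ and $(s/t)^{1/3}\ge t$. So the Mecke formula, \eqref{occ} and \eqref{tails} give
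\begin{equation}\label{AB}
\PP[(\mathcal A\cap\mathcal B)^c]\le Ce^{-ct}.
\end{equation}

\emph{Step 2: the switching.} Let $\Psi_k$ be the number of tuples $(\eta,i_1,\dots,i_k)$ such that $\eta\in\omega$, $\eta(i_j)\in U$ for all $j$, and $i_{j+1}>i_j+s$ for $j<k$. For $k\ge2$, let $\Theta_k$ be the number of tuples $(\eta,i_1,\dots,i_k,\eta',a,b)$ such that $(\eta,i_1,\dots,i_k)$ is counted by $\Psi_k$, $\eta'\in\omega$ is another trajectory, and
\[
i_{k-1}\le a\le i_{k-1}+s,\qquad\eta(a)=\eta'(b).
\]
Let $\Theta_k'$ be the number of tuples $(\zeta,i_1,\dots,i_{k-1},\zeta',j,a,b)$ such that $(\zeta,i_1,\dots,i_{k-1})$ is counted by $\Psi_{k-1}$, $\zeta'\in\omega$ is another trajectory, and
\[
i_{k-1}\le a\le i_{k-1}+s,\qquad\zeta(a)=\zeta'(b),\qquad\zeta'(j)\in U.
\]
We claim that
\begin{equation}\label{switch}
\EE[\Theta_k;\mathcal A]\le\EE[\Theta'_k;\mathcal A].
\end{equation}
Suppose that $\eta(a)=\eta'(b)$. Let $\zeta$ follow $\eta$ up to time $a$, and then follow $\eta'$ from time $b$ on. Let $\zeta'$ follow $\eta'$ up to time $b$, and then follow $\eta$ from time $a$ on. The map $(\eta,a,\eta',b)\mapsto(\zeta,a,\zeta',b)$ is an involution. Since $|\zeta|+|\zeta'|=|\eta|+|\eta'|$, \eqref{nu} gives $\nu(\zeta)\nu(\zeta')=\nu(\eta)\nu(\eta')$.

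The configurations $\omega+\delta_\eta+\delta_{\eta'}$ and $\omega+\delta_\zeta+\delta_{\zeta'}$ have the same crossing numbers, and the same number of visits to each vertex. They therefore have the same set $U$, and either both or neither belong to $\mathcal A$. Moreover, if $i_{k-1}\le a<i_k$, then $\zeta(i_l)=\eta(i_l)$ for $l<k$, and $\zeta'(j)=\eta(i_k)$ for $j=i_k-a+b$. Expand both sides of \eqref{switch} by the Mecke formula. The switching maps the terms on the left injectively to equal terms on the right, which proves the claim.

\emph{Step 3: a recursion.} On $\mathcal A\cap\mathcal B$, a tuple counted by $\Psi_k$ has $|A(\eta,i_{k-1})|\ge s/t$. So (B1) gives
\[
\Theta_k\ge\frac{\lambda s}{2t}\Psi_k.
\]
On the same event, fix $(\zeta,i_1,\dots,i_{k-1})$. There are at most $tN$ choices of $(\zeta',j)$, then at most $ts^{2/3}$ choices of $b$ by (B2), and then at most $t$ choices of $a$. Thus
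\[
\Theta'_k\le t^3Ns^{2/3}\,\Psi_{k-1}.
\]
On $\mathcal A$ alone we have $\Theta_k'\le(t|B(2N)|)^{k+2}$, because a tuple is determined by $k+2$ visits to $B(2N)$. Since $q\log N=o(t)$, \eqref{AB} gives $\EE[\Theta_k';\mathcal A\setminus\mathcal B]\le1$ for $k\le q$.

Put $\psi_k=\EE[\Psi_k;\mathcal A\cap\mathcal B]$. By \eqref{switch}, for $2\le k\le q$,
\[
\psi_k\le Ct^4Ns^{-1/3}\psi_{k-1}+1\le CN^{0.79}\psi_{k-1}+1.
\]
As $\psi_1\le tN$, we obtain $\psi_q\le2tN(CN^{0.79})^{q-1}$.

\emph{Step 4: conclusion.} Suppose that $\ell_\eta(U)\ge L$ for some $\eta\in\omega$. Choose $q$ of these visits one after another, with mutual time differences greater than $s$. Each choice excludes at most $2s+1$ times, and $q(2s+1)\le L/2$. Hence $\Psi_q\ge(L/2)^q/q!$. By Markov's inequality,
\[
\PP\Big[\mathcal A\cap\mathcal B,\ \max_{\eta\in\omega}\ell_\eta(U)\ge L\Big]\le(2q/L)^q\psi_q\le2tN(CN^{-0.1})^q\le e^{-q}.
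\]
If $\mathcal A$ occurs and this maximum is less than $L$, then $\sum_\eta\ell_\eta(U)^2\le L\,tN=N^{1.91}$. This proves the first bound. The second follows by Cauchy--Schwarz, since by \eqref{tails} the total number of visits to $B(N)$ has fourth moment at most $CN^{4d}$.
\end{proof}

\subsection{The truncated distance}

For an integer $M\ge1$, give weight $1$ to open edges and weight $M$ to closed edges. Let $\tau_M(x,y)$ be the least weight of a lattice path from $x$ to $y$. Then
\[
|x-y|\le\tau_M(x,y)\le dM|x-y|,\qquad\tau_M\le\tau_{M+1}\le\rho.
\]
A $\tau_M$-geodesic from $x$ to $y$ has at most $dM|x-y|$ edges, so $\tau_M(x,y)$ is a local function. The function $f_M(x)=\EE\tau_M(0,x)$ is even and subadditive. Hence $\mu^M(x)=\lim_kf_M(kx)/k$ exists and is at most $f_M(x)$. It extends to a norm on $\R^d$ with $|\cdot|\le\mu^M\le dM|\cdot|$. In this subsection, constants do not depend on $M$.

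\begin{lemma}\label{lem:tal}
For $T\in(0,\infty]$, $M,n\ge1$ and $x\in B(n)$,
\[
\PP\big[|\tau_M(0,x)-f_M(x)|>CM^2n^{0.97}\big]\le\se(Mn).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tv} we may assume $T<\infty$. Let $N=dMn+1$, which we may take to be large, and let $F=\tau_M(0,x)$. Let $\gamma$ be the geodesic, chosen as a function of the open edges in $B(N)$. For each nonempty set $A$ of edges in $B(N)$, let $\xi_A$ indicate that some trajectory traverses exactly the edges of $A$ in $B(N)$. These finitely many variables are independent, and they determine $F$ and $\gamma$. Put $\alpha_A(\xi)=M\xi_A|A\cap\gamma|$. Using the geodesic of $\xi$ in another configuration $\xi'$, we find
\begin{equation}\label{cert}
F(\xi')\le F(\xi)+\sum_A\alpha_A(\xi)\mathbf 1_{\{\xi_A'\ne\xi_A\}}.
\end{equation}
We apply Proposition \ref{prop:switch} to the vertex set of $\gamma$. It shows that $\sum_A\alpha_A^2\le v:=M^2N^{1.91}$ with probability at least $1-\se(N)$.

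Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Ta} states that, for a product measure and any event $E$,
\[
\PP[E]\ \PP\Big[\sup_{\|\alpha\|_2\le1}\ \inf_{\xi'\in E}\sum_A\alpha_A\mathbf 1_{\{\xi'_A\ne\xi_A\}}\ge h\Big]\le e^{-h^2/4}.
\]
With \eqref{cert}, it gives $\PP[F\ge a+w]\,\PP[F\le a,\ \sum_A\alpha_A^2\le v]\le e^{-w^2/(4v)}$ for all $a$ and all $w>0$. Let $w=MN^{0.97}$, and let $m$ be a median of $F$. Taking $a=m$ and $a=m-w$ yields $\PP[|F-m|\ge w]\le\se(N)$. Since $0\le F\le N$, also $|\EE F-m|\le w+C$.
\end{proof}

\begin{proposition}\label{prop:trunc}
For $T\in(0,\infty]$, $M,n\ge1$ and $x\in B(n)$,
\[
0\le f_M(x)-\mu^M(x)\le CM^4n^{0.99},\qquad\PP\big[|\tau_M(0,x)-\mu^M(x)|>CM^4n^{0.99}\big]\le\se(n).
\]
\end{proposition}

\begin{proof}
Let $\varphi_n$ be the largest norm on $\R^d$ which is at most $f_M$ on $B(n)$. Explicitly,
\[
\varphi_n(x)=\min\Big\{\sum_ia_if_M(x_i):a_i\ge0,\ x_i\in B(n),\ \sum_ia_ix_i=x\Big\}.
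\]
We have $|\cdot|\le\varphi_n\le dM|\cdot|$. The minimum is attained with at most $d$ nonzero terms. Rounding the $a_i$ down and using subadditivity gives
\begin{equation}\label{round}
f_M(x)\le\varphi_n(x)+d^2Mn\qquad(x\in\Z^d).
\end{equation}

Let $Z$ be the maximum of $|\tau_M(v,w)-f_M(w-v)|$ over $v\in B(2dMn)$ and $w\in B_v(n)$. By Lemma \ref{lem:tal} and a union bound, $\EE Z\le CM^2n^{0.97}$. For $x\in B(2n)$, cut the geodesic from $0$ to $x$ into at most $2dM$ pieces, each with at most $n$ edges. The triangle inequality for $\varphi_n$ gives $\tau_M(0,x)\ge\varphi_n(x)-2dMZ$. If $|x|>n$, then $\varphi_n(x)>n$, and taking expectations gives
\[
f_M(x)\ge(1-CM^3n^{-0.03})\,\varphi_n(x).
\]
This inequality is trivial for $|x|\le n$. Hence $\varphi_{2n}\ge(1-CM^3n^{-0.03})\varphi_n$.

We iterate over the scales $2^jn$ and sum the errors. This yields $f_M\ge(1-CM^3n^{-0.03})\varphi_n$ on all of $\Z^d$, and the same inequality follows for $\mu^M$. By \eqref{round},
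\[
f_M(x)-\mu^M(x)\le CM^4n^{-0.03}|x|+CMn\qquad(x\in\Z^d,\ n\ge1).
\]
For $x\in B(n)$, use this with $\lceil\sqrt n\rceil$ in place of $n$ to get the first claim. The second then follows from Lemma \ref{lem:tal}.
\end{proof}

\section{The uniform estimate for the chemical distance}\label{sec:unif}

\subsection{Bypassing closed edges}

The following deterministic lemma is a variant of the construction of Antal and Pisztora \cite{AP}.

\begin{lemma}\label{lem:repair}
Fix a scale $r$ and a lattice path $\gamma$ from $x$ to $y$. Let $S$ be the set of sites whose cells contain $x$, $y$, or an endpoint of a closed edge of $\gamma$. Let $V$ be the union of those components of $S\cup\{\text{bad sites}\}$ which meet $S$. If $x\lra y$, then
\[
\rho(x,y)\le\#\{\text{open edges of }\gamma\}+C_1r^d|V|,\qquad C_1=C_1(d).
\]
\end{lemma}

\begin{proof}
We may assume that $V$ is finite and that the cluster $\mathcal C$ of $x$ has diameter at least $r$. Let $H$ consist of the open edges of $\gamma$, together with the open edges in the boxes $B_{rz}(4r)$ for $z$ in $V$ or adjacent to $V$. It suffices to join $x$ to $y$ in $H$.

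Let $V'$ be a component of $V$, and let $D$ be a component of $\Z^d\setminus V'$. The set $\partial_DV'$ is connected by \eqref{timar}, and its sites are good and lie outside $V$. By (F1) and (F2):
\begin{itemize}
\item[($*$)] all vertices in cells of $\partial_DV'$ whose clusters have diameter at least $r$ are joined in $H$.
\end{itemize}
It follows that any two vertices of $\mathcal C$ in cells of $V'$ are joined in $H$. Indeed, take an open path between them. Each of its excursions outside the cells of $V'$ begins and ends in cells of a single set $\partial_DV'$, and ($*$) replaces that excursion.

Now let $x'\in\gamma\cap\mathcal C$ lie in a cell of $V'$. If $y$ also lies in a cell of $V'$, then $x'$ is joined to $y$ in $H$. Otherwise, let $D$ be the component that contains the site of $y$. Let $\pi$ be the piece of $\gamma$ from its last vertex in a cell of $V'$ to its next vertex $x''$ in a cell of $V$. Each edge of $\pi$ has an endpoint outside the cells of $S$, so $\pi$ is open. It has diameter at least $r$, since it joins cells of non-adjacent sites, and its second vertex lies in a cell of $\partial_DV'$.

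An open path from $x'$ to $y$ also visits a cell of $\partial_DV'$. By ($*$), $\pi\subset\mathcal C$. Hence $x'$ is joined in $H$ to the first vertex of $\pi$, and so to $x''\in\mathcal C$. Starting from $x'=x$ and repeating this step, we reach $y$.
\end{proof}

\subsection{Proof of \eqref{unifup} and Corollary \ref{cor:shape}}

We define $\mu_{u,T}=\sup_M\mu^M$, and we often write $\mu$ for it. Fix a compact set $\cK\subset\cS$. For large $M$, set
\[
n=M^{600},\qquad r=\lfloor(M/2C_1)^{1/d}\rfloor.
\]
Let $\mathcal G_M$ be the event that all sites in $B(M^{602})$ are good at scale $r$. By \eqref{luunif}, $\PP[\mathcal G_M^c]\le\se(M)$.

On $\mathcal G_M$, apply Lemma \ref{lem:repair} to a $\tau_M$-geodesic between $v,w\in B(2n)$. If it has $j$ closed edges, then $V=S$ has at most $2+2j$ sites. Since $2C_1r^d\le M$, we get
\begin{equation}\label{rhotau}
\tau_M(v,w)\le\rho(v,w)\le\tau_M(v,w)+M\qquad\text{on }\mathcal G_M\cap\{v\lra w\}.
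\end{equation}

\begin{lemma}\label{lem:M}
Uniformly on $\cK$, $\mu$ is a norm with $|\cdot|\le\mu\le C|\cdot|$. For all large $M$, we have $0\le\mu-\mu^M\le CM^{-1}|\cdot|$.
\end{lemma}

\begin{proof}
Let $x\in B(n)$. On $\mathcal G_M$, (F1) provides vertices $v\lra w$ within distance $2r$ of $0$ and $x$ respectively. By \eqref{rhotau},
\[
\tau_{M+1}(0,x)\le\rho(v,w)+CMr\le\tau_M(0,x)+CM^2.
\]
Off $\mathcal G_M$ we use $\tau_{M+1}(0,x)\le CMn$. Taking expectations and applying Proposition \ref{prop:trunc}, we find
\[
\mu^{M+1}(x)\le f_{M+1}(x)\le f_M(x)+CM^2\le\mu^M(x)+CnM^{-2}.
\]
Every real vector of norm $n$ is within distance $1$ of $B(n)$. By homogeneity, $\mu^{M+1}-\mu^M\le CM^{-2}|\cdot|$ on $\R^d$. Summing over $M$ proves the lemma.
\end{proof}

Given $y$ with $|y|$ large, take $M=\lceil|y|^{1/600}\rceil$. We combine \eqref{rhotau}, Proposition \ref{prop:trunc} and Lemma \ref{lem:M}. Outside an event of probability $\se(|y|)$, if $0\lra y$ then
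\[
|\rho(0,y)-\mu(y)|\le M+CM^4n^{0.99}+C|y|/M\le C|y|^{1-1/600}.
\]
This proves \eqref{unifup}.

By \eqref{luunif} and the Borel--Cantelli lemma, almost surely $|[x]-x|\le|x|^{1/2}$ for all large $|x|$. By \eqref{unifup}, almost surely every vertex $v$ satisfies $|\rho(v,w)-\mu(w-v)|\le|w-v|^{1-\delta}$ for all but finitely many $w$ in its cluster. Corollary \ref{cor:shape} follows. \qed

\section{The exponential estimate for finite $T$}\label{sec:exp}

In this section, $\cK$ is a compact subset of $\cS\cap\{T<\infty\}$.

\begin{lemma}\label{lem:ldtau}
For $M\ge1$ and $\eps\in(0,1)$ there exist $c,C>0$, depending on $d,\cK,M,\eps$, such that
\[
\PP\big[|\tau_M(0,y)-\mu^M(y)|>\eps|y|\big]\le Ce^{-c|y|}.
\]
\end{lemma}

\begin{proof}
It suffices to prove this for deviations $C_M\eps|y|$, where $C_M$ denotes a constant depending only on $d$ and $M$. Let $E$ be the event that $|\tau_M(v,w)-\mu^M(w-v)|\le\eps r$ for all $v,w\in B(2r)$. It is determined by the edges in $B((4dM+2)r)$. By Proposition \ref{prop:trunc}, $\PP[E]\to1$ as $r\to\infty$, uniformly on $\cK$.

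Choose $\eps_1>0$ with $2\cdot3^d\eps_1^\eps\le e^{-1}$. Fix $r\ge6/\eps$ so large that Lemma \ref{lem:peierls} applies to $E$ with parameter $\eps_1$. Let $|y|\ge r$ and $k=\lceil dM|y|/r\rceil$. Consider sequences of sites $0=z_0,\dots,z_k$ with $|z_{i+1}-z_i|\le1$. By a union bound, with probability at least $1-2e^{-k}$, no such sequence contains more than $\eps k$ distinct sites at which $E_z$ fails.

On this event, take vertices $0=v_0,\dots,v_j=y$ with $j\le k$ and $|v_{i+1}-v_i|\le r$, at most $C_M$ of which lie in any one cell. Then
\[
\sum_{i<j}\big|\tau_M(v_i,v_{i+1})-\mu^M(v_{i+1}-v_i)\big|\le\eps rk+C_M\eps k\cdot dMr\le C_M\eps|y|.
\]
For the upper bound, take $j=\lceil2|y|/r\rceil$ and let $v_i$ be a lattice point closest to $iy/j$. Then $\sum_i\mu^M(v_{i+1}-v_i)\le\mu^M(y)+dMj$, so $\tau_M(0,y)\le\mu^M(y)+C_M\eps|y|$.

For the lower bound, take every $r$-th vertex of a geodesic, and its endpoint. Two vertices in one cell are at $\tau_M$-distance at most $dMr$, so a cell contains at most $dM+2$ of the $v_i$. The triangle inequality for $\mu^M$ gives $\tau_M(0,y)\ge\mu^M(y)-C_M\eps|y|$.
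\end{proof}

\begin{proof}[Proof of \eqref{expup}]
Fix $\eps\in(0,1)$ and a scale $r$ which is admissible on $\cK$ (Proposition \ref{prop:lu}). Write $n=|y|$ and $m=\lceil\eps n/r^d\rceil$. We choose $M$ large below, depending on $\eps$ and $r$ but not on $n$. By Lemmas \ref{lem:M} and \ref{lem:ldtau}, outside an event of exponentially small probability,
\begin{equation}\label{tauok}
|\tau_M(0,y)-\mu(y)|\le2\eps n,\qquad\text{and hence}\quad\tau_M(0,y)\le C_0n.
\end{equation}
Here $C_0$ is an integer independent of $M$. Since $\rho\ge\tau_M$, this already bounds the lower tail.

Let $\gamma$ be the $\tau_M$-geodesic, and let $S,V$ be as in Lemma \ref{lem:repair}. On \eqref{tauok}, $\gamma$ has at most $C_0n$ edges, of which $j\le C_0n/M$ are closed. The closed edges are specified by their directions and by the successive displacements of their initial vertices, whose $\ell^1$ norms sum to at most $C_0n$. So for large $n$, the set $S$ belongs to a deterministic family of size at most
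\[
\sum_{j\le C_0n/M}(2d)^j\,2^{dj}\binom{C_0n+dj}{dj}\le\exp\Big(\frac{Cn\log M}M\Big).
\]
Choose $M$ so large that, for large $n$, this is at most $e^{m/2}$ and every set in the family has at most $m/2$ sites.

Fix $S$ in the family. If $|V|\ge m$, there is a set $V'\supset S$ of exactly $m$ sites such that every component of $V'$ meets $S$ and $V'\setminus S$ is bad. Explore $V'$ from $S$, recording the newly found neighbors of each site. This shows that there are at most $2^{3^dm}$ possible sets $V'$. By admissibility, one of them is bad outside $S$ with probability at most $2^{3^dm}\eps_0^{m/2}=e^{-m}$.

Summing over $S$, we see that \eqref{tauok} and $|V|\ge m$ hold together with probability at most $e^{-m/2}$. If instead \eqref{tauok} holds, $|V|<m$ and $0\lra y$, then Lemma \ref{lem:repair} gives $\rho(0,y)\le\mu(y)+(2+C_1)\eps n$. Since $\eps$ is arbitrary, \eqref{expup} follows.
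\end{proof}

\section{Regularity of the time constant}\label{sec:reg}

\subsection{H\"older continuity}

Take two points of $\cK$, let $\Delta$ be as in Lemma \ref{lem:tv}, and let $n=M^{600}$ with $M$ large. For $x\in B(n)$, Proposition \ref{prop:trunc} and Lemma \ref{lem:M} give $|\mu(x)-f_M(x)|\le Cn/M$ at both points. The variable $\tau_M(0,x)$ is at most $dMn$ and is determined by the edges in $B(dMn)$. By Lemma \ref{lem:tv}, the two values of $f_M(x)$ differ by at most $C(Mn)^{2d+1}\Delta^{1/3}$. By homogeneity,
\[
|\mu_{u,T}-\mu_{u',T'}|\le C\big(M^{-1}+M^{601(2d+1)}\Delta^{1/3}\big)|\cdot|.
\]
Taking $M$ to be a small power of $1/\Delta$, we obtain $\delta'=\delta'(d)>0$ such that
\begin{equation}\label{holder}
|\mu_{u,T}(x)-\mu_{u',T'}(x)|\le C\Delta^{\delta'}|x|.
\end{equation}

\subsection{Rare events along paths}

For Lipschitz continuity we follow the plan, used in \cite{CNN} for independent models, of bounding the cost of local detours by a greedy lattice animal estimate. Here that estimate comes from switching.

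\begin{lemma}\label{lem:animal}
Let $T<\infty$ and $k\ge1$. Let $E$ be an event determined by the crossing numbers of the edges in $B(4k)$, with $\PP[E]\le\se(k)$, and let $E_v$ be its translate by $v$. Let $W_n(x)$ be the largest number of distinct vertices $v$ at which $E_v$ occurs on a lattice path from $x$ with at most $n$ steps. Then $\EE W_n(0)\le n\cdot\se(k)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an optimal path from $0$, and let $U=\bigcup_{v\in\gamma}B_v(4k)$. This set satisfies the hypotheses of Proposition \ref{prop:switch} with $N=Ck^dn$. Adding or removing a trajectory $\eta$ lowers $W_n(0)$ by at most $Ck^d\ell_\eta(U)$. By \eqref{poinc}, Proposition \ref{prop:switch}, \eqref{occ} and \eqref{cap},
\[
\Var W_n(0)\le Ck^{2d}(N^{1.91}+N^{5/3})\le Ck^{4d}n^{1.91}.
\]
Splitting a path in two gives $W_{2n}(0)\le W_n(0)+\max_{x\in B(n)}W_n(x)$. Also $|W_n(x)-W_n(x')|\le d|x-x'|$, as one sees by adding an initial segment to a path and removing as many steps from its end.

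Put $a=1/(100d)$, and replace $B(n)$ by a net of mesh $n^{1-a}$ with at most $Cn^{0.01}$ points. The expected maximum of $J$ centered variables with variance $\sigma^2$ is at most $\sigma\sqrt J$. Therefore
\[
\EE W_{2n}(0)\le2\,\EE W_n(0)+Ck^{2d}n^{1-a}.
\]
For $n\le m$ we have $\EE W_n(0)\le Cnm^d\,\PP[E]$. Iterating from $n=m$ and using monotonicity in $n$, we get
\[
\EE W_n(0)\le Cn\big(m^d\,\PP[E]+k^{2d}m^{-a}\big)\qquad\text{for all }n,m\ge1.
\]
If $\PP[E]\le Ce^{-k^b}$, take $m=\lceil e^{k^b/(2d)}\rceil$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

Since $\cS$ is open, there is $\bar\eps\in(0,\frac12)$ such that the points $((1-\eps)u,T)$, with $(u,T)\in\cK$ and $0\le\eps\le\bar\eps$, form a compact subset of $\cS$. We prove that for these points, if $T<\infty$,
\begin{equation}\label{lip}
\mu_{(1-\eps)u,T}\le\mu_{u,T}+C\eps|\cdot|.
\end{equation}
This suffices. Indeed, apply \eqref{lip} to a compact neighborhood of $\cK$, and extend it to $T=\infty$ by \eqref{holder}. As $\mu_{u,T}$ is non-increasing in $u$, it is locally Lipschitz in $u$. To compare two nearby points $(u,T)$ and $(u',T')$, pass through $(u',T)$ and use \eqref{holder} for the second step. For points that are not close, the theorem follows from $\mu\le C|\cdot|$.

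Give the trajectories of $\omega$ independent uniform labels in $[0,1]$, and let $\omega_\eps$ consist of those with label above $\eps>0$. It has the law of $\FI^{(1-\eps)u,T}$. We write $\Gamma_\eps$, $\rho_\eps$ and $[\cdot]_\eps$ for the corresponding objects.

\emph{Step 1: detours.} Let $R(v)$ be the least $k\in\{1,2,4,\dots\}$ such that $G_v(2^jk)$ holds in $\omega_\eps$ for all $j\ge0$. The definition of $G_v$ implies three facts:
\begin{itemize}
\item $|[v]_\eps-v|\le R(v)$;
\item either $v\in\Gamma_\eps$, or the $\omega_\eps$-cluster of $v$ has diameter less than $R(v)$;
\item any two vertices of $\Gamma_\eps\cap B_v(2R(v))$ are at $\rho_\eps$-distance at most $CR(v)^d$.
\end{itemize}

Let $x\in\Z^d$ and $n=|x|$, and let $\gamma$ be a $\rho$-geodesic in $\omega$ from $v_0=[0]$ to $v_1=[x]$. For $v\in\gamma$, let $D_v$ be the event that an edge of $\gamma$ at $v$ is closed in $\omega_\eps$. Then $\PP[D_v\mid\omega]\le2\eps$.

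List $v_0$, the vertices with $D_v$, and $v_1$ in their order along $\gamma$, and let $v,w$ be consecutive in this list. If the piece of $\gamma$ between them is an open path in $\Gamma_\eps$, then its length bounds $\rho_\eps([v]_\eps,[w]_\eps)$. Otherwise the piece is one closed edge, or it lies in a finite cluster. In both cases $|v-w|\le\max\{R(v),R(w)\}$, so $\rho_\eps([v]_\eps,[w]_\eps)\le C(R(v)^d+R(w)^d)$. Thus
\begin{equation}\label{detour}
\rho_\eps([v_0]_\eps,[v_1]_\eps)\le\rho(v_0,v_1)+C\big(R(v_0)^d+R(v_1)^d+Y\big),\qquad Y=\sum_{v\in\gamma}\mathbf 1_{D_v}R(v)^d.
\end{equation}

\emph{Step 2: the expected cost.} Let $\mathcal D$ be the event that $|v_0|\le\sqrt n$, $|v_1-x|\le\sqrt n$ and $\rho(v_0,v_1)\le\mu_{u,T}(x)+n^{1-\delta/2}$. It depends only on $\omega$. By \eqref{luunif}, \eqref{unifup} and a union bound, $\PP[\mathcal D]\to1$ as $n\to\infty$. On $\mathcal D$, the path $\gamma$ is contained in a lattice path from $0$ with at most $Cn$ steps.

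Let $F_v(k,\eps)$ be the event that $G_v(k)$ fails in $\omega_\eps$. We claim that
\begin{equation}\label{scalek}
\EE\Big[\sum_{v\in\gamma}\mathbf 1_{D_v\cap F_v(k,\eps)};\ \mathcal D\Big]\le\eps n\cdot\se(k).
\end{equation}
Put $\eps_k=\bar\eps k^{-d-1}$. If $\eps\ge\eps_k$, we drop $D_v$ and apply Lemma \ref{lem:animal} to $\omega_\eps$. This gives the bound $n\cdot\se(k)\le(\eps/\eps_k)\,n\cdot\se(k)$, which is \eqref{scalek}.

Suppose that $\eps<\eps_k$. Let $H_v$ be the event that the crossing numbers of $\omega$ in $B_v(4k)$ sum to more than $k^{d+1}$. By \eqref{tails}, $\PP[H_v]\le\se(k)$. On $H_v^c$, at most $k^{d+1}$ trajectories use an edge of this box. Given $\omega$, the event $D_v\cap F_v(k,\eps)$ is determined by the set of those among them which are deleted, and it requires that set to be nonempty. A given set of size $j\ge1$ is the deleted one with probability at most $\eps^j\le(\eps/\eps_k)\eps_k^j$. At level $\eps_k$, the same set is the deleted one with probability at least $\eps_k^j(1-\eps_k)^{k^{d+1}}\ge\eps_k^j/2$. Hence
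\[
\PP[D_v\cap F_v(k,\eps)\mid\omega]\le2\eps\mathbf 1_{H_v}+\frac{2\eps}{\eps_k}\,\PP[F_v(k,\eps_k)\mid\omega].
\]
Sum over $v\in\gamma$ and take expectations on $\mathcal D$. Applying Lemma \ref{lem:animal} to $\omega$ and to $\omega_{\eps_k}$ proves \eqref{scalek}.

We have $R(v)^d\le1+\sum_{k\in\{1,2,4,\dots\}}(2k)^d\mathbf 1_{F_v(k,\eps)}$. So \eqref{scalek} gives $\EE[Y;\mathcal D]\le C\eps n$.

\emph{Step 3: conclusion.} By Markov's inequality, for large $n$ the event $\mathcal D\cap\{Y\le C\eps n\}$ has probability at least $1/2$. By \eqref{luunif} and \eqref{unifup}, two further statements hold with probability tending to $1$. First, $R(v)\le n^{1/(2d)}$ for all $v\in B(2n)$. Second, $\rho_\eps(v,w)\ge\mu_{(1-\eps)u,T}(x)-n^{1-\delta/2}$ for all $v\in B(2\sqrt n)$ and $w\in B_x(2\sqrt n)$.

All these events have a common outcome. For that outcome, \eqref{detour} reads
\[
\mu_{(1-\eps)u,T}(x)\le\mu_{u,T}(x)+C\eps n+o(n).
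\]
Letting $x\to\infty$ in a fixed direction gives \eqref{lip}. \qed

\appendix
\section{Proofs of the lower bounds}

\begin{proof}[Proof of \eqref{explow}]
Let $n=\lceil K|y|\rceil+1$. Let $\sigma$ be a straight segment with $n$ edges which starts at $0$ and avoids $y$. Let $\omega'$ consist of the trajectories that avoid $\sigma$. With probability tending to $1$, $\Gamma$ meets $B(n)$, and all trajectories meeting $\sigma$ stay in $B(2n)$. In that case, an infinite self-avoiding open path from $B(n)$ uses only edges of $\omega'$ after its last visit to $B(2n)$. So, with probability at least $1/2$, an infinite cluster of $\omega'$ contains a vertex $w\in B(2n)\setminus\sigma$.

Given such $\omega'$, choose a path $\eta$ with at most $Cn$ steps which runs along $\sigma$ from $0$, and then visits $y$ and $w$ without returning to $\sigma$. The trajectories meeting $\sigma$ are independent of $\omega'$, and their total intensity is at most $\lambda(n+1)$. Thus $\eta$ is the only one of them with probability at least $\nu(\eta)e^{-\lambda(n+1)}\ge e^{-C'|y|}$. On this event, $0,y\in\Gamma$ and $\rho(0,y)\ge n>K|y|$.
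\end{proof}

\begin{proof}[Proof of \eqref{rilow}]
We confine one trajectory to a tube and exclude the others, as in the lower bounds of \cite{Pr}. We fold the tube into a small box, which reduces its capacity. Let
\[
n=|y|,\qquad a=\frac2{d^2-2d+2},\qquad r=\lceil n^a\rceil,\qquad J=\lceil(K_1n/r)^{1/d}\rceil,\qquad R=4rJ,
\]
where $K_1$ is a large constant depending on $K$. Then $J^d$, $R^{d-2}$ and $r$ are all at most $Cn^{1-a}$, and $R=o(n)$.

Take a self-avoiding path in the lattice $4r\Z^d$ which starts at $0$, visits all of $4r\{0,\dots,J-1\}^d$ layer by layer, and then makes one more step to a vertex $z\in\partial B(R)$. Let $\mathcal T$ be the set of vertices within distance $r$ of its $J^d$ segments. The neighborhoods of non-consecutive segments are at distance at least $2r$, and only the last one meets $\partial B(R)$. So every lattice path in $\mathcal T$ from $0$ to $\partial B(R)$ has length at least $crJ^d$. This exceeds $Kn$ if $K_1$ is large.

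By the invariance principle, a walk started within distance $r/4$ of one endpoint of a segment comes within distance $r/4$ of the other endpoint, without leaving $\mathcal T$, with probability at least $c$. From there it can be forced to that endpoint in at most $dr$ steps. Hence a walk from $z$ visits $0$ and then returns to $z$, without leaving $\mathcal T$, with probability at least $e^{-C(J^d+r)}$. Afterwards it never returns to $B(R)$ with probability $e_{B(R)}(z)\ge c/R$.

By \eqref{entr}, the probability that exactly one trajectory hits $B(R)$, and that it enters at $z$ and behaves in this way, is at least
\[
\lambda(c/R)^2e^{-C(J^d+r)}e^{-\lambda\capa(B(R))}\ge e^{-Cn^{1-a}}.
\]
Independently, some trajectory visits $y$ and avoids $B(R)$ with probability at least $c$, because $R=o(n)$. All trajectories are infinite, so on these two events $0,y\in\Gamma$. Every open path from $0$ stays in $\mathcal T$ until it reaches $\partial B(R)$. Therefore $\rho(0,y)>Kn$.
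\end{proof}

\end{document}
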